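\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Uniform Collision Estimates for Many-Body Systems\\ with Arbitrary Repulsive Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ classical particles in $\R^d$ with nonnegative, nonincreasing pair potentials. We prove that the sum of the pair forces, divided by the square root of the instantaneous potential energy, has a time integral bounded in terms of $N$ and the masses alone. A head-on collision of unit masses contributes $\pi$ to this integral, however weak the collision is. The estimate thus extends the uniform collision bound of Burago, Ferleger and Kononenko from hard spheres to all repulsive potentials, of short or long range. For every potential of finite range we bound the number of collisions when these are binary. For harmonic and Weeks--Chandler--Andersen spheres of bounded energy we bound it with multiple collisions allowed.
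\end{abstract}

\section{Introduction}

A finite cloud of mutually repelling particles in empty space eventually flies apart. How much interaction can take place before it does? For hard spheres, Sinai asked whether the number of collisions is finite. Vaserstein~\cite{va} showed that it is; see also Illner~\cite{il}. Burago, Ferleger and Kononenko (BFK)~\cite{bfk} then found a bound that is \emph{independent of the initial data}: $N$ identical spheres collide at most $(32N^{3/2})^{N^2}$ times. Their theorem is used, for instance, in the long-time derivation of the Boltzmann equation by Deng, Hani and Ma~\cite{dhm}.

Kinetic theory and molecular dynamics also deal with soft potentials~\cite{djw,osln,wca}. A collision then takes time, its duration depends on the energy, and several collisions may overlap. For such systems there are qualitative results, including the existence of asymptotic velocities and the splitting into independent clusters~\cite{va}. There are also virial inequalities, which bound the total exchange of momentum by the square root of the energy. These give little information on weak collisions, and the weak collisions are the numerous ones~\cite{se}. We know of no counterpart of the BFK theorem for soft potentials. The purpose of this paper is to prove one, assuming only that the forces are repulsive.

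The particles obey Newton's equations
\begin{equation}
m_a\ddot x_a=-\sum_{b\ne a}V_{ab}'(|x_a-x_b|)\,\frac{x_a-x_b}{|x_a-x_b|},\qquad a=1,\dots,N, \label{newton}
\end{equation}
where $x_a\in\R^d$, $d\ge1$, $N\ge2$, and the unit of mass is chosen so that $1\le m_a\le\mu$. The potentials $V_{ab}=V_{ba}$ may differ from pair to pair. They satisfy
\begin{equation}
V_{ab}\in C^1(0,\infty),\qquad V_{ab}\ge0,\qquad V_{ab}'\le0. \label{repulsion}
\end{equation}
By a solution we mean a $C^2$ solution on an open time interval, along which no two positions coincide.

We write $v_a=\dot x_a$ and let $e=(a,b)$, $a<b$, run over the $M=N(N-1)/2$ pairs. Put
\begin{gather*}
x_e=x_a-x_b,\qquad v_e=v_a-v_b,\qquad r_e=|x_e|,\qquad n_e=x_e/r_e,\\
U_e=V_e(r_e),\qquad f_e=-V_e'(r_e)\ge0 .
\end{gather*}
The potential energy, the sum of the forces, and the impulse of a time interval $I$ are
\begin{equation}
U=\sum_eU_e,\qquad F=\sum_ef_e,\qquad P(I)=\int_IF\,\dd t. \label{defs}
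\end{equation}
By~(\ref{repulsion}), $f_e=0$ whenever $U_e=0$. We set $F/\sqrt U=0$ where $U=0$.

The usual virial inequality reads $\int F\,\dd t\le\mu^2N^2\sqrt E$, where $E$ is the total energy; see Remark~2.1. Our main result replaces $E$ by the potential energy at the current time. \emph{Every solution of~(\ref{newton})--(\ref{repulsion}) satisfies}
\begin{equation}
\int\frac{F(t)}{\sqrt{U(t)}}\,\dd t\le C_N:=(5\mu N)^{8N^2}. \label{main}
\end{equation}
The integral extends over the whole interval of existence. The constant does not depend on the potentials, the dimension or the initial data.

The left-hand side of~(\ref{main}) counts collisions. To see this, let two unit masses approach head-on from infinity and turn back, under a potential that vanishes at infinity. If $E$ is the energy of the relative motion, then $\dot r^2=4(E-V)$, and
\begin{equation}
\int\frac{F}{\sqrt U}\,\dd t=\int_0^E\frac{\dd V}{\sqrt{V(E-V)}}=\pi \label{pi}
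\end{equation}
for every potential and every such $E$. For Coulomb particles, (\ref{main}) bounds $\int r_e^{-3/2}\dd t$ uniformly over all solutions. For harmonic spheres it bounds the total time spent in contact, uniformly down to zero energy.

When the range is finite, collisions can also be counted literally. We show that all of them take place within the time spans of at most $C_N$ collisions. If they are binary, as one assumes for hard spheres, their total number is bounded in terms of $N$ and $\mu$. Without that assumption no bound independent of the potentials exists. We do obtain a bound on the total number for a class of analytic potentials that includes harmonic and Weeks--Chandler--Andersen (WCA) spheres, below any fixed energy that keeps the centers apart.

It is useful to recall why the BFK theorem holds. A billiard trajectory unfolds to a geodesic in a space of nonpositive curvature, and is therefore a shortest path. A comparison of lengths shows that it cannot visit all the walls too often, and one inducts on the number of walls. A trajectory of~(\ref{newton}) has no such minimizing property, and for long-range forces no pair ever drops out. We keep the idea of an induction of depth $O(N^2)$. Its parameter is now the number of relative velocities that are large compared with the impulse of the interval.

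Two other ingredients have predecessors. The positivity that we use comes from the sum of the mutual distances, with the three-particle terms paired along the sides of a triangle. This device is due to Grillakis and Margetis~\cite{gm}, who used it for the $N$-body Schr\"odinger equation. For impulse bounds for hard spheres, see Illner~\cite{il}, Denlinger~\cite{de} and Serre~\cite{se}. We also measure kinetic energy relative to a frozen velocity vector, in analogy with the distance-decreasing property of foldings used for pinned balls~\cite{abd}. The new point is a form of the virial inequality that involves only the \emph{variation} of the velocities. It remains effective when this variation is arbitrarily small.

We do not determine the optimal growth of the constant with $N$. That question is unresolved even for identical hard spheres in a fixed dimension, where the examples of Burago and Ivanov~\cite{bi} and Qiu~\cite{qiu} have exponentially many collisions and Burdzy~\cite{bu} proved the upper bound $N^{c_dN}$.

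In Sec.~\ref{sec:virial} we prove the localized virial inequality and draw a consequence for slowly moving pairs. In Sec.~\ref{sec:scales} we prove~(\ref{main}) and specialize it to several potentials. In Sec.~\ref{sec:count} we count collisions for potentials of finite range. Throughout, we use the fact that the time reversal of a solution is a solution.

\section{First Estimate by Mutual Distances}
\label{sec:virial}

This section compares the impulse of a time interval with the change of the velocities during that interval. Fix times $s<t$ and set
\begin{equation}
P=P([s,t]),\qquad w_a=v_a(s),\qquad K(\tau)=\frac12\sum_am_a|v_a(\tau)-w_a|^2 .
\end{equation}
We claim that
\begin{equation}
\max_{s\le\tau\le t}K(\tau)\ge4\eps P^2,\qquad \eps:=\frac1{64\mu^4N^4}. \label{local}
\end{equation}

We also prove the following consequence. \emph{Suppose that $P>0$, and let $S$ be a set of pairs such that}
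\begin{equation}
\begin{gathered}
|\dot r_e(s)|\le\eps P\quad\text{and}\quad |v_e(s)|\notin(\eps P,\,4P)\qquad\text{for all }e\in S,\\
\sum_{e\in S}U_e(s)\le\eps P^2 .
\end{gathered}\label{cold}
\end{equation}
\emph{Then the remaining pairs carry a definite share of the impulse:}
\begin{equation}
\sum_{e\notin S}\int_s^tf_e\,\dd\tau\ge\eps P. \label{share}
\end{equation}

There are three steps. (i) The radial parts of the relative accelerations have a weighted sum that dominates $F$. (ii) The time integral of each radial part is bounded above by the variation of the corresponding velocity; this gives~(\ref{local}). (iii) The energy balance for $K$ turns~(\ref{local}) into~(\ref{share}).

We first record some elementary relations. A superscript $\perp$ denotes the component orthogonal to $n_e$ at the current time, so that $\dot n_e=v_e^\perp/r_e$. Since $m_a\ge1$, we have
\begin{equation}
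|\dot v_e|\le2F,\qquad \ddot r_e=\frac{|v_e^\perp|^2}{r_e}+n_e\cdot\dot v_e\ge-2F,\qquad \dot U_e=-f_e\dot r_e. \label{basic}
\end{equation}

For step (i), write $n_{ab}=(x_a-x_b)/|x_a-x_b|$ for all $a\ne b$, and put $Y_a=\sum_{b\ne a}m_bn_{ab}$. By~(\ref{newton}),
\begin{equation}
\sum_{a<b}m_am_b\,n_{ab}\cdot(\dot v_a-\dot v_b)=\sum_am_a\dot v_a\cdot Y_a=\sum_{a<c}f_{ac}\,n_{ac}\cdot(Y_a-Y_c).
\end{equation}
The coefficient of $f_{ac}$ equals
\[
m_a+m_c+\sum_{b\ne a,c}m_b\,n_{ac}\cdot(n_{ab}-n_{cb}).
\]
As in~\cite{gm}, each term of the last sum is nonnegative, because
\[
(x_a-x_c)\cdot(n_{ab}-n_{cb})=\big(|x_a-x_b|+|x_c-x_b|\big)(1-n_{ab}\cdot n_{cb}).
\]
Therefore
\begin{equation}
2F\le\sum_{e=(a,b)}m_am_b\,n_e\cdot\dot v_e. \label{positive}
\end{equation}

Step (ii) concerns a single pair, and we drop the index $e$. Let $w=v(s)$ and $\xi=v-w$, and let $\delta>0$ be such that $|\xi|\le\delta$ on $[s,t]$. We show that
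\begin{equation}
\int_s^tn\cdot\dot v\,\dd\tau\le8\delta, \label{curve}
\end{equation}
however large $w$ is and however much $n$ turns. Integration by parts gives
\begin{equation}
\int_s^tn\cdot\dot v\,\dd\tau=n(t)\cdot\xi(t)-\int_s^t\frac{v^\perp\cdot\xi}{r}\,\dd\tau. \label{parts}
\end{equation}
Define $h=n\cdot w$ and $p=|w^\perp|=\sqrt{|w|^2-h^2}$. Then
\begin{equation}
r\dot h=v^\perp\cdot w=p^2+\xi^\perp\cdot w^\perp\ge p(p-\delta). \label{hdot}
\end{equation}
The last integrand in~(\ref{parts}) can be estimated in two ways:
\begin{align*}
-v^\perp\cdot\xi&=r\dot h-|v^\perp|^2\le r\dot h,\\
-v^\perp\cdot\xi&=-w^\perp\cdot\xi^\perp-|\xi^\perp|^2\le p\delta .
\end{align*}
Where $p\le2\delta$ we use the first bound. Where $p>2\delta$ we use the second, together with $r\dot h\ge p^2/2$ from~(\ref{hdot}). In both cases,
\begin{equation}
-\frac{v^\perp\cdot\xi}{r}\le\psi(h)\,\dot h,\qquad \psi(h):=\min\Big\{1,\frac{2\delta}{\sqrt{|w|^2-h^2}}\Big\},
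\end{equation}
with $\psi(\pm|w|)=1$. The right-hand side is a total derivative. Its time integral is at most $\int_{-|w|}^{|w|}\psi\,\dd h\le2\pi\delta$. Since $1+2\pi<8$, (\ref{curve}) follows.

For every pair we have $|v_e-v_e(s)|\le2\sqrt K$. Integrating~(\ref{positive}) and applying~(\ref{curve}), we obtain
\[
P\le8\mu^2M\,(\max K)^{1/2}\le4\mu^2N^2\,(\max K)^{1/2}.
\]
This is~(\ref{local}).

For step (iii), assume~(\ref{cold}), and write $w_e=v_e(s)$ and $h_e=n_e\cdot w_e$. By~(\ref{basic}), $|v_e-w_e|\le2P$ on $[s,t]$. We assert that
\begin{equation}
h_e\ge-\eps P\quad\text{on }[s,t],\qquad e\in S. \label{barrier}
\end{equation}
This is clear if $|w_e|\le\eps P$. Otherwise $|w_e|\ge4P$, and initially $h_e(s)=\dot r_e(s)\ge-\eps P$. At any time when $h_e=-\eps P$ we have $|w_e^\perp|\ge\sqrt{15}\,P>2P$. Then~(\ref{hdot}), with $\delta=2P$, gives $\dot h_e>0$. So $h_e$ cannot cross the level $-\eps P$ downward, which proves~(\ref{barrier}).

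By~(\ref{newton}), the relative kinetic energy obeys
\begin{equation}
\dot K=\sum_ef_e\,n_e\cdot(v_e-w_e).
\end{equation}
A term with $e\in S$ equals $-\dot U_e-f_eh_e$, and so is at most $-\dot U_e+\eps Pf_e$. A term with $e\notin S$ is at most $2Pf_e$. We integrate and use $U_e\ge0$ and~(\ref{cold}) to find
\begin{equation}
\max_{[s,t]}K\le2\eps P^2+2P\sum_{e\notin S}\int_s^tf_e\,\dd\tau .
\end{equation}
Comparison with~(\ref{local}) yields~(\ref{share}).

\medskip\noindent
{\bf Remark 2.1.} If one uses $n_e\cdot\dot v_e\le\ddot r_e$ and $|\dot r_e|\le2\sqrt E$ in place of~(\ref{curve}), then~(\ref{positive}) gives the ordinary virial bound $P\le\mu^2N^2\sqrt E$. This is too crude for our purpose. Two fast particles that pass each other without interacting change $\dot r_e$ by a large amount, and this change hides any weak collisions occurring at the same time.

\medskip\noindent
{\bf Remark 2.2.} Condition~(\ref{cold}) allows the pairs in $S$ to slide past each other rapidly. It excludes only relative speeds comparable to $P$. There are just $M$ relative speeds, so they can be separated from the scale $P$ one at a time. This is done in the next section.

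\section{Second Estimate by Separation of Velocity Scales}
\label{sec:scales}

We now prove the main estimate. It suffices to show that every compact time interval $I$ satisfies
\begin{equation}
\Theta(I):=\int_I\frac{F}{\sqrt U}\,\dd t\le C_N. \label{theta}
\end{equation}
Adding a positive constant to one potential changes neither~(\ref{newton}) nor~(\ref{repulsion}), and the constant can be removed afterward by monotone convergence. We may therefore assume that $U>0$, so that the integrand is continuous.

The proof runs as follows. (i) We assign to each interval a rank between $0$ and $2M$, and argue by downward induction on it. (ii) If $\Theta(I)$ is too large, we find a time at which~(\ref{cold}) holds for all pairs except those with a large radial velocity. (iii) By~(\ref{share}), the latter pairs then build up so much potential energy that $\Theta$ can grow very little, which is a contradiction.

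Fix the constants
\begin{equation}
\Gamma=\frac5\eps,\qquad L=\Big\lceil\frac{2(\Gamma+2)}{\eps}\Big\rceil .
\end{equation}
Since $\eps\le2^{-10}$, we have $L\le11/\eps^2$, and hence $2L\le(5\mu N)^8$. Also $2M+2\le N^2$, so
\begin{equation}
(2L)^{2M+2}\le C_N. \label{size}
\end{equation}

Consider the list of the $2M$ functions $|v_e(t)|$ and $|\dot r_e(t)|$. A function $q$ in this list is called \emph{large on $I$} if
\[
q(t)\ge\Gamma P(I)\qquad\text{for all }t\in I .
\]
The \emph{rank} of $I$ is the number of entries in the list that are large on $I$. A function that is large on $I$ is large on every subinterval.

The following observation will be used twice. Let $J\subset I'\subset I$ be intervals with $P':=P(I')>0$ and $P(J)=P'/L$. Let $s\in J$, and suppose that neither of the two parts into which $s$ divides $J$ has higher rank than $I$. Then
\begin{equation}
q(s)\le\tfrac12\eps P'\qquad\text{for every $q$ that is not large on $I$.} \label{gap}
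\end{equation}
Indeed, if this fails for some $q$, then $q(s)\ge(\Gamma+2)P(J)$. We apply~(\ref{basic}). If $q=|v_e|$, then $q\ge\Gamma P(J)$ on all of $J$. If $q=|\dot r_e|$ and $\dot r_e(s)>0$, then $\dot r_e\ge\Gamma P(J)$ on the part of $J$ after $s$. If $q=|\dot r_e|$ and $\dot r_e(s)<0$, then $\dot r_e\le-\Gamma P(J)$ on the part before $s$. In each case one of the parts has gained a large function, contrary to the assumption.

Define $A_{2M+1}=0$ and $A_j=2+L(2A_{j+1}+1)$ for $0\le j\le2M$. We show that
\begin{equation}
\Theta(I)\le A_j\qquad\text{whenever $I$ has rank at least $j$.} \label{induction}
\end{equation}
For $j=2M+1$ there is nothing to prove. Assume the assertion for $j+1$, and suppose that $I$ has rank at least $j$ and $\Theta(I)>A_j$.

Remove from each end of $I$ a piece on which $\Theta=1$. Call the remaining closed interval $I'$, and let $P'=P(I')>0$. Divide $I'$ into $L$ intervals of equal impulse. One of them, $J$, has $\Theta(J)>2A_{j+1}+1$. It contains an interval $J_0$ with $\Theta(J_0)=1$ such that both components of $J\setminus J_0$ have $\Theta>A_{j+1}$. Let $s$ minimize $U$ on $J_0$. Since $1=\Theta(J_0)\le P(J)/\sqrt{U(s)}$, we have
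\begin{equation}
U(s)\le(P'/L)^2\le\eps(P'/2)^2. \label{smallU}
\end{equation}
Both parts into which $s$ divides $J$ have $\Theta>A_{j+1}$. By the induction hypothesis their ranks are at most $j$. Thus~(\ref{gap}) holds at $s$.

At least half of the impulse of $I'$ lies on one side of $s$. After reversing time if necessary, we may assume that it lies after $s$. Let $[t_1,t_2]$ be the piece removed from the right end of $I$, and write $P_t=P([s,t])$. Then
\[
P'/2\le P_t\le P(I),\qquad t_1\le t\le t_2 .
\]
Let $S$ be the set of pairs for which $|\dot r_e|$ is not large on $I$. For $e\in S$, (\ref{gap}) gives $|\dot r_e(s)|\le\eps P_t$. Each $|v_e(s)|$ is either at most $\eps P_t$, again by~(\ref{gap}), or at least $\Gamma P(I)\ge4P_t$. Together with~(\ref{smallU}), this verifies~(\ref{cold}) on $[s,t]$. Hence~(\ref{share}) holds for every $t\in[t_1,t_2]$.

For $e\notin S$, the radial velocity has a fixed sign on $I$ and modulus at least $\Gamma P(I)$. The last relation in~(\ref{basic}) gives
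\[
\Gamma P(I)\int_s^tf_e\,\dd\tau\le|U_e(t)-U_e(s)|\le U_e(t)+U_e(s).
\]
Summing over $e\notin S$ and using~(\ref{share}), we get $U(t)+U(s)\ge5P(I)P_t$. By~(\ref{smallU}), $U(s)\le P(I)P_t$. Therefore
\begin{equation}
U(t)\ge4P(I)\,P_t,\qquad t_1\le t\le t_2.
\end{equation}
Since $\dd P_t/\dd t=F$, it follows that
\begin{equation}
1=\Theta([t_1,t_2])\le\int_{t_1}^{t_2}\frac{F\,\dd t}{2\sqrt{P(I)P_t}}=\frac{\sqrt{P_{t_2}}-\sqrt{P_{t_1}}}{\sqrt{P(I)}}<1 .
\end{equation}
This contradiction proves~(\ref{induction}). Finally, $A_j+1\le2L(A_{j+1}+1)$, so $A_0\le(2L)^{2M+1}$. In view of~(\ref{size}), the proof of~(\ref{theta}) and~(\ref{main}) is complete.

The estimate takes a simple form when all pairs share one potential $V$ whose square root is convex. In that case
\[
\omega(r):=-V'(r)/\sqrt{V(r)},
\]
defined as zero where $V=0$, is nonincreasing. Let $r_{\min}=\min_er_e$. Since $U\le MV(r_{\min})$ and $F\ge-V'(r_{\min})$, (\ref{main}) implies
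\begin{equation}
\int\max_e\omega(r_e)\,\dd t=\int\omega(r_{\min})\,\dd t\le NC_N. \label{omega}
\end{equation}
This covers inverse powers, Yukawa and exponential potentials, the contact potentials $(1-r)_+^p$ with $p\ge2$, and the WCA potential $(r^{-6}-1)_+^2$. For $V=r^{-\alpha}$, $\alpha>0$, it reads
\begin{equation}
\int_{-\infty}^\infty r_{\min}^{-1-\alpha/2}\,\dd t\le\frac{NC_N}{\alpha}.
\end{equation}
The scaling $x\to\lambda x$, $t\to\lambda^{1+\alpha/2}t$ shows that no other power of $r_{\min}$ admits a bound independent of the data. For harmonic spheres, $V=\kappa(1-r)_+^2$, we find
\begin{equation}
\big|\{t:\ \text{some two spheres overlap}\}\big|\le\frac{NC_N}{2\sqrt\kappa}.
\end{equation}

\medskip\noindent
{\bf Remark 3.1.} Hard spheres with contact distances $R_{ab}$ are the limit of $V_{ab}=\kappa(R_{ab}-r)_+^2$ as $\kappa\to\infty$. In this standard limit, a finite sequence of nongrazing binary collisions at distinct times persists. Each becomes, asymptotically, half a period of a harmonic oscillation, and contributes at least $\pi+o(1)$ to~(\ref{main}). So~(\ref{main}) contains a bound of BFK type, with no dependence on the radii. By the same token, the examples of~\cite{bi} show that the best constant in~(\ref{main}) grows at least exponentially with $N$.

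\medskip\noindent
{\bf Remark 3.2.} Monotonicity of the potentials cannot be dropped. If $V'(r)>0$ for some $r$, two particles in the plane have a circular orbit at distance $r$, along which $\int|V'|/\sqrt V\,\dd t$ diverges.

\section{Finite Range and the Number of Collisions}
\label{sec:count}

A grazing collision may contribute very little to~(\ref{main}), so a literal count needs a further argument. We call each connected component of the open set $\{t:U_e(t)>0\}$ a \emph{collision} of the pair $e$. We first treat general repulsive potentials, and then analytic soft spheres.

\subsection{Estimates for general repulsive potentials}
\label{subsec:general}

\emph{For every solution of~(\ref{newton})--(\ref{repulsion}) the following hold.}
\begin{itemize}
\item[(A)] \emph{There is a family of at most $C_N$ collisions such that every collision is contained, as a time interval, in a member of the family.}
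\item[(B)] \emph{If no particle ever takes part in two collisions at the same time, then the total number of collisions is at most $C_N^{\,N}$.}
\end{itemize}

Call a compact interval a \emph{round} if each $U_e$ vanishes somewhere in it, while $U$ does not vanish identically there. Some $U_e$ is nonconstant on a round, so a round has positive impulse. Rounds will always be counted in families with disjoint interiors. Set $B_{2M+1}=0$ and $B_j=L(2B_{j+1}+3)+1$. We claim that
\begin{equation}
\text{an interval of rank at least $j$ contains at most $B_j$ rounds.} \label{rounds}
\end{equation}

Again we use downward induction. Suppose that $I$ has rank at least $j$ and contains $B_j+1$ rounds. Let $I'$ be the closed interval between the first round and the last, and let $P'=P(I')>0$. As before, $S$ denotes the set of pairs for which $|\dot r_e|$ is not large on $I$. If $e\notin S$, then $U_e$ is monotone on $I$ and has zeros in the first and last rounds. Hence
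\begin{equation}
U_e=f_e=0\quad\text{on }I',\qquad e\notin S. \label{silent}
\end{equation}

The interval $I'$ contains $L(2B_{j+1}+3)$ of the rounds. Divide it into $L$ parts of equal impulse. At most $L-1$ rounds are cut, so one part, $J$, contains at least $2B_{j+1}+3$ rounds. Among these choose a round $J_0$ that has more than $B_{j+1}$ of the others on each side. By the induction hypothesis, (\ref{gap}) holds at \emph{every} time in $J_0$. Fix $s\in J_0$. Since each $U_e$ has a zero in $J_0$,
\[
\sum_{e\in S}U_e(s)\le\sum_{e\in S}\int_{J_0}f_e|\dot r_e|\,\dd t\le\frac{\eps P'}2\cdot\frac{P'}L\le\eps(P'/2)^2 .
\]
After a time reversal, if needed, the part of $I'$ after $s$ has impulse between $P'/2$ and $P(I)$. As in Sec.~\ref{sec:scales}, condition~(\ref{cold}) holds on that part. But then~(\ref{share}) contradicts~(\ref{silent}). This proves~(\ref{rounds}). Since $B_j+2\le2L(B_{j+1}+2)$, we have
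\begin{equation}
B_0+2\le2(2L)^{2M+1}.
\end{equation}

To deduce (A), note that each time belongs to at most $M$ collisions. Thus every collision interval lies in one that is maximal under inclusion. Take $k$ distinct maximal intervals $G_1,\dots,G_k$, ordered so that their left endpoints, and hence also their right endpoints, increase strictly. For $1<i<k$, the closure of $G_i$ is a compact subinterval of the interval of existence. By maximality it is not contained in any collision, so it is a round. Moreover, $G_i$ and $G_{i+M}$ are disjoint, since a common point would belong to $M+1$ collisions. There are consequently at least $(k-2)/M$ rounds with disjoint interiors. By~(\ref{size}),
\[
k\le MB_0+2\le2M(2L)^{2M+1}\le C_N .
\]

For (B), let $Z_N$ be the supremum of the number of collisions over all systems and solutions that satisfy its hypothesis, with $Z_0=Z_1=0$. During one of the collisions in (A), say of the pair $(a,b)$, the other $N-2$ particles do not interact with $a$ or $b$. On that interval they form a system of the same kind. Therefore $Z_N\le C_N(1+Z_{N-2})$, which gives $Z_N\le C_N^{\,N}$.

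\medskip\noindent
{\bf Remark 4.1.} The hypothesis in (B) is needed for a bound independent of the potentials. Take three unit masses $x_1<x_2<x_3$ on a line, initially at rest with $r_{12}=r_{23}=2$. Let $V_{13}=0$ and $V_{12}=(r^{-1}-1)_+^2$, and let $V_{23}$ have finite range with $V_{23}'=-1$ on $(0,R]$. As long as $r_{23}\le R$,
\[
\ddot r_{12}=2f_{12}-1,\qquad r_{23}=3+\tfrac34t^2-\tfrac12r_{12}.
\]
The first two particles bounce periodically. For large $R$ they collide at least $c\sqrt R$ times during a single collision of the last two.

\subsection{Estimate for analytic soft spheres}
\label{subsec:analytic}

We now remove the hypothesis in (B) for a fixed potential, common to all pairs, of the form
\begin{equation}
V(r)=(1-r)_+^2\,W(r),\qquad V'<0\ \text{on }(0,1), \label{analytic}
\end{equation}
where $W$ is positive and real analytic on $(0,\infty)$. Harmonic and WCA spheres are of this type.

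\emph{Let $0<E<V(0+)$; for WCA spheres this means any finite $E>0$. Then the total number of collisions of a solution with energy at most $E$ is bounded by a constant that depends only on $N$, $d$, the masses, $V$ and $E$.}

We first reduce the problem to a bounded time interval and a compact part of phase space. The energy bound gives $|v_a|\le\sqrt{2E}$ and $r_e\ge r_0$ for some $r_0\in(0,1)$. In particular, the solution extends to all times. On $[r_0,1]$ we have $-V'\ge c\sqrt V$ with $c>0$, so $F\ge c\sqrt U$. By~(\ref{main}), every collision lasts at most $T:=C_N/c$. By (A), it suffices to bound the number of collisions within one interval of length $T$.

Link two particles if their distance at the start of this interval is at most $2+2T\sqrt{2E}$. Different connected components do not interact during the interval. After a translation, each component moves in a fixed compact set $\mathcal K$ of its phase space, on which $r_e\ge r_0$. Its equations have the form
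\begin{equation}
\dot z=X_0(z)+\sum_{k=1}^{\ell}\big(y_k(z)\big)_+X_k(z). \label{switch}
\end{equation}
Here the $y_k$ are the functions $1-r_e$, and all $X_k$ and $y_k$ are analytic near $\mathcal K$.

Consider any system of the form~(\ref{switch}), and a solution with values in $\mathcal K$ on a compact interval $I$ of length at most $T$. Let $\nu(I)\le\infty$ be the least number of compact subintervals that cover $I$ and on which no $y_k$ takes both signs. We claim that
\begin{equation}
\nu(I)\le C,\qquad\text{with $C$ independent of the solution and of $I$.} \label{nu}
\end{equation}
Switching bounds of this kind go back to Sussmann~\cite{su}; we give a direct proof of the version needed here.

We induct on $\ell$, the case $\ell=0$ being trivial. If some $y_k$ does not take both signs on $I$, its term can be dropped or absorbed into $X_0$. The induction hypothesis then gives $\nu(I)\le C'$.

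Suppose that~(\ref{nu}) fails. Then there are solutions $z_i$ and intervals $I_i=[t_i,t_i+\tau_i]$ with $\nu(I_i)\to\infty$. Since $\nu$ is subadditive, we may divide $I_i$ into a slowly growing number of equal parts and keep one of them, so that $\tau_i\to0$. Along a subsequence, $z_i(t_i)\to z_*$. We call any sequence with these properties, for this fixed $z_*$, \emph{bad}.

Regard $X_0$ as a derivation. The ring of analytic germs at $z_*$ is Noetherian. Hence there is $j_0$ such that, for every $k$, the germ $X_0^{j_0+1}y_k$ lies in the ideal generated by $X_0^jy_k$, $0\le j\le j_0$. For a bad sequence put
\[
u_{kj}(\sigma)=\tau_i^{\,j}\,(X_0^jy_k)\big(z_i(t_i+\tau_i\sigma)\big),\qquad 0\le\sigma\le1,\quad 0\le j\le j_0 ,
\]
suppressing the index $i$ in $u$. With $|u|=\max|u_{kj}|$, equation~(\ref{switch}) gives
\begin{equation}
\frac{\dd u_{kj}}{\dd\sigma}=u_{k,j+1}+O(\tau_i|u|)\quad(j<j_0),\qquad \frac{\dd u_{kj_0}}{\dd\sigma}=O(\tau_i|u|).
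\end{equation}
For large $i$ the number $\rho_i=|u(0)|$ is positive, since otherwise $u\equiv0$ and $\nu(I_i)=1$. By Gronwall's inequality, along a subsequence $u_{kj}/\rho_i$ converges uniformly to the $j$th derivative of a polynomial $p_k$. The $p_k$ have degree at most $j_0$ and are not all zero. From now on, bad sequences are understood to converge in this sense. Choose one for which $D:=\max_k\deg p_k$ is minimal, and fix $k$ with $\deg p_k=D$.

Let $\tilde I_i\subset I_i$ be another bad sequence, with relative lengths $\theta_i\le1$ and associated quantities $\tilde u$, $\tilde\rho_i$, $\tilde p$. Then
\begin{equation}
\deg\tilde p_k=D. \label{degree}
\end{equation}
Indeed, $\tilde u_{lj}=\theta_i^{\,j}u_{lj}$ at corresponding times. Since $u_{kD}/\rho_i$ tends to a nonzero constant, $\tilde\rho_i\ge c\,\theta_i^D\rho_i$. For $j>D$ we have $u_{lj}=o(\rho_i)$, and so $\tilde u_{lj}=o(\tilde\rho_i)$. Thus every $\tilde p_l$ has degree at most $D$, and by minimality one of them has degree $D$. Since $|u_{lD}|\le C|u_{kD}|$ for all $l$, (\ref{degree}) follows.

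Now let $\tilde I_i$ run from the first zero of $y_k$ in $I_i$ to the last. These zeros exist for large $i$, and $\nu(\tilde I_i)\ge\nu(I_i)-2C'$. So a subsequence is bad. Its polynomial $\tilde p_k$ has degree $D$ and vanishes at both $0$ and $1$. Consequently, at each point of $[0,1]$ some derivative of $\tilde p_k$ of order $j<D$ is nonzero.

Subdivide once more to get a bad sequence $\hat I_i\subset\tilde I_i$ whose lengths relative to $\tilde I_i$, again denoted by $\theta_i$, tend to zero. In the coordinate of $\tilde I_i$, we may assume that $\hat I_i$ shrinks to a point. With $j<D$ chosen for that point,
\[
\hat\rho_i\ge c\,\theta_i^{\,j}\tilde\rho_i,\qquad |\hat u_{kD}|\le C\theta_i^D\tilde\rho_i=o(\hat\rho_i).
\]
The $D$th derivative of $\hat p_k$ therefore vanishes. This contradicts~(\ref{degree}) applied to $\hat I_i\subset I_i$, and proves~(\ref{nu}).

On each of the subintervals counted by $\nu$, the solution is an integral curve of one of $2^\ell$ analytic vector fields. For some $\tau_0>0$, their flows are analytic near $[0,\tau_0]\times\mathcal K$. We now use a standard consequence of Gabrielov's theorem~\cite{ga}: if $g(t,z)$ is analytic near $[0,\tau_0]\times\mathcal K$ with $\mathcal K$ compact, then the number of zeros of $g(\cdot,z)$ in $[0,\tau_0]$ is bounded uniformly over all $z\in\mathcal K$ for which $g(\cdot,z)\not\equiv0$. Apply this to each $y_k$ composed with each flow, on successive intervals of length $\tau_0$. Together with~(\ref{nu}), it bounds the number of components of $\{y_k>0\}$ in any interval of length $T$. The assertion made after~(\ref{analytic}) follows.

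The constant obtained in this subsection is not explicit, and the argument uses analyticity up to the edge of the interaction range. For Hertzian spheres, $V=(1-r)_+^{5/2}$, the estimates~(\ref{main}), (\ref{omega}), (A) and (B) all hold. We have not determined whether their total number of collisions is uniformly bounded when multiple collisions are allowed.

\begin{thebibliography}{99}

\bibitem{abd} J.~S. Athreya, K. Burdzy and M. Duarte, On pinned billiard balls and foldings, {\it Indiana Univ. Math. J.} {\bf 70} (2021).

\bibitem{bfk} D. Burago, S. Ferleger and A. Kononenko, Uniform estimates on the number of collisions in semi-dispersing billiards, {\it Ann. of Math.} {\bf 147} (1998), 695--708.

\bibitem{bi} D. Burago and S. Ivanov, Examples of exponentially many collisions in a hard ball system, arXiv:1809.02800.

\bibitem{bu} K. Burdzy, An improved upper bound on the number of billiard ball collisions, arXiv:2107.10362.

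\bibitem{dhm} Y. Deng, Z. Hani and X. Ma, Long time derivation of the Boltzmann equation from hard sphere dynamics, arXiv:2408.07818.

\bibitem{djw} Y. Deng, N. Jiang and Y. Wu, Long time derivation of the Boltzmann equation from dynamics of short-range potentials, arXiv:2611.20208.

\bibitem{de} R. Denlinger, Virial estimates for hard spheres, arXiv:1605.00607.

\bibitem{ga} A.~M. Gabrielov, Projections of semi-analytic sets, {\it Funct. Anal. Appl.} {\bf 2} (1968), 282--291.

\bibitem{gm} M.~G. Grillakis and D. Margetis, A priori estimates for many-body Hamiltonian evolution of interacting boson system, {\it J. Hyperbolic Differ. Equ.} {\bf 5} (2008), 857--883.

\bibitem{il} R. Illner, On the number of collisions in a hard sphere particle system in all space, {\it Transport Theory Statist. Phys.} {\bf 18} (1989), 71--86.

\bibitem{osln} C.~S. O'Hern, L.~E. Silbert, A.~J. Liu and S.~R. Nagel, Jamming at zero temperature and zero applied stress: the epitome of disorder, {\it Phys. Rev. E} {\bf 68} (2003), 011306.

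\bibitem{qiu} H. Qiu, Example of exponential many collisions of identical hard disks in the plane, arXiv:2610.14282.

\bibitem{se} D. Serre, Hard spheres dynamics: weak vs hard collisions, arXiv:2002.09157.

\bibitem{su} H.~J. Sussmann, Bounds on the number of switchings for trajectories of piecewise analytic vector fields, {\it J. Differential Equations} {\bf 43} (1982), 399--418.

\bibitem{va} L.~N. Vaserstein, On systems of particles with finite-range and/or repulsive interactions, {\it Comm. Math. Phys.} {\bf 69} (1979), 31--56.

\bibitem{wca} J.~D. Weeks, D. Chandler and H.~C. Andersen, Role of repulsive forces in determining the equilibrium structure of simple liquids, {\it J. Chem. Phys.} {\bf 54} (1971), 5237--5247.

\end{thebibliography}

\end{document}
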